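\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[top=30mm, bottom=30mm, left=27mm, right=27mm]{geometry}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\rb}{\textnormal{rainbow-}}
\newcommand{\T}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{The generalised Tur\'an problem for triangles and for long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(n,H,C_t)$ be the largest number of copies of $H$ in an $n$-vertex graph with no cycle of length $t$. When $H$ is a cycle, the order of magnitude of this function is known unless $H$ is a triangle. We show that this last case is equivalent to the girth problem: for every $k\geq 2$, both $\ex(n,C_3,C_{2k})$ and $\ex(n,C_3,C_{2k+1})$ are $\Theta(\ex(n,\{C_4,C_6,\dots,C_{2k}\}))$. We prove a corresponding result for all cliques. We also show that if $H$ is connected and not complete, and $t\geq 50|V(H)|$ is even, then $\ex(n,H,C_t)=\Theta(n^{\alpha(H)})$. The same holds when only rainbow copies of $C_t$ in a proper edge-colouring are forbidden. For long odd cycles, we find the order of magnitude of $\ex(n,H,C_t)$ for every $2$-connected graph $H$ which is not complete.
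\end{abstract}

\section{Introduction}

For a graph $F$, the Tur\'an number $\ex(n,F)$ is the largest number of edges in an $F$-free graph of order $n$, and the same notation is used for a family of forbidden graphs. Bondy and Simonovits \cite{BS} proved that $\ex(n,C_{2k})=O(n^{1+1/k})$. Two long-standing questions surround this bound (see the survey \cite{FS}). The girth conjecture of Erd\H{o}s asserts that $\ex(n,\{C_4,C_6,\dots,C_{2k}\})=\Theta(n^{1+1/k})$, and has been proved only for $k=2,3,5$. A conjecture of Erd\H{o}s and Simonovits \cite{ES}, in its weaker form, asserts that $\ex(n,C_{2k})$ and $\ex(n,\{C_4,C_6,\dots,C_{2k}\})$ have the same order of magnitude.

Following Alon and Shikhelman \cite{AS}, write $\ex(n,H,F)$ for the largest number of copies of $H$ in an $F$-free graph of order $n$. The case of two cycles has received much attention since Bollob\'as and Gy\H{o}ri \cite{BG} showed that $\ex(n,C_3,C_5)=\Theta(n^{3/2})$. By the work of Gishboliner and Shapira \cite{GS} and of Gerbner, Gy\H{o}ri, Methuku and Vizer \cite{GGMV}, the order of magnitude of $\ex(n,C_s,C_t)$ is known whenever $s\geq 4$. For even $s<t$ there are now sharper results \cite{LW,HC}. For triangles, the known bounds are as follows. (All implied constants in this paper are allowed to depend on the fixed graphs involved.)

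\begin{theorem}[Gy\H{o}ri, Li \cite{GL}, Alon, Shikhelman \cite{AS}, Gishboliner, Shapira \cite{GS}]\label{thm_old}
If $k\geq 2$ and $t\in\{2k,2k+1\}$, then
\[\Omega(\ex(n,\{C_4,C_6,\dots,C_{2k}\}))\leq \ex(n,C_3,C_t)\leq O(\ex(n,C_{2k})).\]
\end{theorem}

The gap between the two sides is exactly the subject of the Erd\H{o}s--Simonovits conjecture. Our first result shows, without assuming that conjecture, that the lower bound is always the truth.

\begin{theorem}\label{thm_triangle}
If $k\geq 2$ and $t\in\{2k,2k+1\}$, then
\[\ex(n,C_3,C_t)=\Theta(\ex(n,\{C_4,C_6,\dots,C_{2k}\})).\]
\end{theorem}

In particular, $\ex(n,C_3,C_{2k})$ and $\ex(n,C_3,C_{2k+1})$ have the same order of magnitude, and this order is $n^{1+1/k}$ if and only if the girth conjecture holds for $k$.

We prove Theorem \ref{thm_triangle} by finding, inside any $C_t$-free graph with $T$ triangles, a subgraph of girth greater than $t$ with $\Omega(T)$ edges. The closest earlier result of this kind is due to K\"uhn and Osthus \cite{KO}, who showed that every $C_{2k}$-free graph has a $C_4$-free subgraph containing a constant proportion of its edges. When edges are counted one cannot remove all short cycles in this way: Conlon, Mulrenin and Pohoata \cite{CMP} exhibited $C_{10}$-free graphs in which every $C_8$-free subgraph has a vanishing proportion of the edges.

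For larger cliques there are two regimes. Let $g_r(n,t)$ be the largest number of edges in an $r$-uniform hypergraph on $n$ vertices with no Berge cycle of length at most $t$. (A Berge cycle of length $j\geq 2$ is a cycle of length $2j$ in the vertex--edge incidence graph.) Passing to a bipartite subgraph shows that $g_2(n,t)$ is within a factor of $2$ of $\ex(n,\{C_4,\dots,C_{2\lfloor t/2\rfloor}\})$.

\begin{theorem}\label{thm_clique}
If $3\leq r<t$, then
\[\ex(n,K_r,C_t)=\begin{cases*}
\Theta(g_2(n,t)) & if $t\geq 2r-1$\\
\Theta(g_r(n,t)) & if $t\leq 2r-2$.
\end{cases*}\]
\end{theorem}

The regimes do differ, since $g_2(n,5)=\Theta(n^{3/2})$, while Conlon, Fox, Sudakov and Zhao \cite{CFSZ} proved that $g_r(n,5)=o(n^{3/2})$ for $r\geq 3$.\medskip

We turn to graphs $H$ which are not complete, where we can also treat the rainbow problem. A subgraph of an edge-coloured graph is rainbow if no colour appears on it twice. Let $\ex(n,H,\rb F)$ be the largest number of copies of $H$ in a properly edge-coloured graph of order $n$ without a rainbow $F$. This is at least $\ex(n,H,F)$. It was introduced by Gerbner, M\'esz\'aros, Methuku and Palmer \cite{GMMP}, the case $H=K_2$ being the rainbow Tur\'an number $\ex^*(n,F)$ of Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV}. O.~Janzer \cite{OJ} proved that $\ex^*(n,C_{2k})=O(n^{1+1/k})$. For paths and cycles the following is known, where $P_\ell$ has $\ell$ edges.

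\begin{theorem}[Gerbner, M\'esz\'aros, Methuku, Palmer \cite{GMMP}, B.~Janzer \cite{BJ}]\label{thm_BJ}
If $k\geq 3$, $\ell\geq 2$, $s\geq 4$ and $s\neq 2k$, then
\[\ex(n,P_\ell,\rb C_{2k})=\Theta(n^{\lceil(\ell+1)/2\rceil})\quad\text{and}\quad \ex(n,C_s,\rb C_{2k})=\Theta(n^{\lfloor s/2\rfloor}).\]
\end{theorem}

In both formulas the exponent is the independence number $\alpha(H)$ of the graph being counted. We show that this is a general phenomenon once the forbidden cycle is long.

\begin{theorem}\label{thm_long}
Let $H$ be a connected graph on $h$ vertices which is not complete, and let $t\geq 50h$.
\begin{enumerate}[(a)]
\item If $t$ is even, then $\ex(n,H,C_t)$ and $\ex(n,H,\rb C_t)$ are both $\Theta(n^{\alpha(H)})$.
\item If $t$ is odd and every edge of $H$ lies on an odd cycle, then $\ex(n,H,C_t)=\Theta(n^{\alpha(H)})$.
\end{enumerate}
\end{theorem}

Every edge of a $2$-connected non-bipartite graph lies on an odd cycle, and $\ex(n,H,C_t)=\Theta(n^h)$ when $H$ is bipartite and $t$ is odd. So Theorems \ref{thm_clique} and \ref{thm_long} cover every $2$-connected graph $H$ for all large $t$, and every connected graph on at least three vertices for all large even $t$. Part (b) has no rainbow analogue, because $\ex(n,C_s,\rb C_t)=\Theta(n^{s-2})$ for odd $t\geq s\geq 5$ \cite{BJ}.

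We stress that Theorems \ref{thm_triangle} and \ref{thm_clique} are equivalences, and that we give no new bounds for the girth problem itself. We also do not settle the rainbow problem for triangles. There the order of magnitude is $n^{1+1/\lfloor t/2\rfloor}$ for $t\equiv 1,2\pmod 4$ \cite{BJ,OJ,BDHL}, so for these $t$, Theorem \ref{thm_triangle} shows that the rainbow and ordinary problems have the same answer precisely when the girth conjecture holds for $\lfloor t/2\rfloor$.

\section{Triangles}\label{sec_triangle}

The aim of this section is the following statement, which gives the upper bound in Theorem \ref{thm_triangle}.

\begin{theorem}\label{thm_subgraph}
Let $t\geq 4$, and let $G$ be a $C_t$-free graph with $T$ triangles. Then $G$ has a bipartite subgraph with $\Omega(T)$ edges and no cycle of length at most $t$.
\end{theorem}

We fix $t$, $G$ and $T$ for the rest of the section. Call a family $\T$ of triangles of $G$ \emph{tidy} if there is a partition $V(G)=W\cup X\cup Y$ with the following two properties.
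\begin{itemize}
\item Each member of $\T$ has one vertex in each class. We call its edge between $W$ and $X$ its \emph{spine}, and its vertex in $Y$ its \emph{page}.
\item If two members of $\T$ share an edge, then this edge is their spine, and its endpoints have at least $3t$ common neighbours in $G$.
\end{itemize}
A subfamily of a tidy family is tidy, with the same partition.

A \emph{link} of weight $1$ is a member of $\T$ with two of its vertices designated as its \emph{ends}. A link of weight $2$ is a pair of members of $\T$ with the same spine, and its ends are the two pages. A \emph{route} of a link is a path inside it, between its ends, whose length equals its weight. A route omits exactly one vertex of the link, which we call the \emph{spare vertex}. It is adjacent to every vertex of the route.

A \emph{ring} consists of distinct vertices $v_1,\dots,v_j$ and links $\Lambda_1,\dots,\Lambda_j$, where $j\geq 2$, such that
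\begin{itemize}
\item the ends of $\Lambda_i$ are $v_i$ and $v_{i+1}$, with $v_{j+1}=v_1$;
\item each vertex of $\Lambda_i$ which is not one of its ends belongs to no other link;
\item the sum of the weights of the links, called the weight of the ring, is at least $3$ and at most $t$.
\end{itemize}
A ring \emph{contains} a triangle $e\in\T$ if $e$ is one of the triangles forming its links.

Theorem \ref{thm_subgraph} follows from three lemmas. The last of them is the main point: if rings could not be destroyed locally, then we could glue them together into a cycle of length exactly $t$.

\begin{lemma}\label{lem_tidy}
There is a tidy family of size $\Omega(T)$.
\end{lemma}

\begin{lemma}\label{lem_girth}
If a tidy family $\T$ has no ring, then the edges of its members between $X$ and $Y$ form a graph with $|\T|$ edges and no cycle of length at most $t$.
\end{lemma}

\begin{lemma}\label{lem_hit}
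For every non-empty tidy family $\T$ there are a triangle $e\in\T$ and a set $S\subseteq V(G)\setminus V(e)$ with $|S|\leq 2t$ such that every ring of $\T$ containing $e$ has a vertex in $S$.
\end{lemma}

\begin{proof}[Deducing Theorem \ref{thm_subgraph}]
Take the family given by Lemma \ref{lem_tidy}. Applying Lemma \ref{lem_hit} repeatedly, we can list its members as $e_1,\dots,e_N$ and find sets $S_i$ of size at most $2t$, disjoint from $V(e_i)$, such that $S_i$ meets every ring of $\{e_i,\dots,e_N\}$ containing $e_i$.

Let $U$ be a uniformly random subset of $V(G)$, and let $\T'$ consist of those $e_i$ with $V(e_i)\subseteq U$ and $S_i\cap U=\emptyset$. For some choice of $U$ we have $|\T'|\geq 2^{-2t-3}N$. Suppose that $\T'$ has a ring, and let $i$ be minimal such that this ring contains $e_i$. Then the ring meets $S_i$. This is impossible, as all of its vertices are in $U$. Now apply Lemma \ref{lem_girth} to $\T'$.
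\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_tidy}]
For each vertex $v$, the graph $G[N(v)]$ has no path on $t-1$ vertices, so it is $t$-degenerate. Hence its edges can be partitioned into $t$ forests, and therefore into $2t$ star forests. Choose one of these star forests, $F_v$, uniformly at random and independently for each $v$. Keep a triangle $abc$ if $bc\in F_a$, $ac\in F_b$ and $ab\in F_c$. We may fix an outcome in which at least $T/(2t)^3$ triangles are kept.

A kept triangle $abc$ has at most one edge lying in another kept triangle. Indeed, if both $ab$ and $ac$ were such edges, then both endpoints of the edge $bc$ would have degree at least $2$ in $F_a$. Mark the shared edge of each kept triangle, or an arbitrary edge if none is shared, and group the triangles according to their marked edges. From each group with fewer than $3t$ members, discard all but one.

Finally, put each vertex into $W$, $X$ or $Y$ uniformly at random. Retain a triangle if its marked edge joins $W$ to $X$ and its third vertex is in $Y$. This has probability $2/27$, and the retained triangles form a tidy family.
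\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_girth}]
Only spines can be shared, so the number of edges is $|\T|$. Let $\Gamma$ be the union of all members of $\T$. A \emph{book} is the union of all members with a given spine. Every edge of $\Gamma$ lies in exactly one book. Also, every book is an induced subgraph of $\Gamma$, since $Y$ is independent in $\Gamma$.

Call a cycle of $\Gamma$ \emph{mixed} if it is not contained in a book. A book has just one vertex in $X$, so every cycle between $X$ and $Y$ is mixed. It is therefore enough to show that if a shortest mixed cycle $C$ has length at most $t$, then $\T$ has a ring.

\subparagraph{Case 1: $|C|=3$.} Then $C$ has one vertex in each class, and $C\notin\T$. For each edge of $C$ choose a member of $\T$ containing it. The three new vertices are outside $C$ and lie in three different classes, so we obtain a ring of weight $3$.

\subparagraph{Case 2: $|C|\geq 4$.} A chord would split $C$ into two shorter cycles. Each of these would lie in a book, and the books would coincide because they share the chord. Hence $C$ is an induced cycle of $\Gamma$.

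Split $C$ into maximal paths each lying in one book. There are at least two of them, and consecutive paths lie in different books. Since books are induced and $C$ is mixed, none of the paths contains all vertices of $C$. So each is an induced path in its book. As the endpoints of the spine are adjacent to all other vertices of the book, each path is either a single edge or a path of length $2$ between two pages. Thus it is a route of a link in that book. The spare vertex of this link is not on $C$, because $V(C)$ spans no triangle.

Suppose that two of the paths have the same spare vertex $z$. If they had a common end $v$, then the edge $zv$ would lie in two different books. So they are disjoint, and $z$ has at least four neighbours on $C$. These neighbours cut $C$ into arcs of length at most $|C|-3$. Each arc forms with $z$ a cycle shorter than $C$, which must lie in a book. The cycles from consecutive arcs share an edge at $z$, so all these books are equal, contradicting the assumption that $C$ is mixed. Hence the spare vertices are distinct, and the links form a ring of weight $|C|$.
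\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_hit}]
Suppose that the statement fails. Then for every $e\in\T$ and every set $S$ of at most $2t$ vertices outside $e$, some ring contains $e$ and avoids $S$. Let $q_0$ be the largest weight of a ring of $\T$.

A \emph{padded cycle} is a cycle $C$ of length at most $t$ in $G$, together with a set of links, each with a chosen route, such that the routes are edge-disjoint subpaths of $C$, and the spare vertices are distinct and lie outside $C$. Its weight is the sum of the weights of these links, and so is at most $|C|$.

\subparagraph{Claim.} If $C$ is a padded cycle of weight $q$, then $|C|+q<t$.

\subparagraph{Proof of Claim.} A route $uv$ with spare vertex $w$ can be replaced by $uwv$. A route $uxv$ with spare vertex $w$ can be replaced by $uxwv$ or by $uxzwv$, where $z$ is a common neighbour of $x$ and $w$ not used elsewhere. There is always a choice for $z$, since $xw$ is a shared spine and at most $|C|+q\leq 2t$ vertices are involved altogether. These replacements can be made independently for the different links. So $G$ has cycles of all lengths from $|C|$ to $|C|+q$. As $|C|\leq t$ and $G$ is $C_t$-free, the claim is proved.\medskip

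A ring of weight $q_0$ gives a padded cycle of weight $q_0$. Among all padded cycles of weight at least $q_0$, take one for which $|C|$ is largest, and let $q$ be its weight. We will construct a longer one.

Pick one of its links $\Lambda$, and a triangle $e=abc$ of $\Lambda$, labelled so that $ab$ is an edge of $C$ and $c$ is the spare vertex. Let $S$ consist of the vertices of $C$ and all the spare vertices, except for $a$, $b$ and $c$. Then $|S|\leq 2t$, so there is a ring $R$ which contains $e$ and avoids $S$. Let $\Lambda'$ be the link of $R$ containing $e$, let $u$ and $v$ be its ends, and let $w'\in\{1,2\}$ be its weight.

Choose routes for the other links of $R$. Together they form a path $P$ from $u$ to $v$, of length at most $q_0-w'$, which meets $\Lambda'$ only in $u$ and $v$. The length of $P$ is at least $2$. If $w'=1$, this is because $R$ has weight at least $3$. If $w'=2$, it is because $u,v\in Y$.

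We now extend $P$ to a path $P'$ from $a$ to $b$ by adding at most $w'$ edges of $\Lambda'$.
\begin{itemize}
\item Suppose that $w'=1$. If $\{u,v\}=\{a,b\}$, take $P'=P$. Otherwise we may assume that $u=a$ and $v=c$, and we add the edge $cb$.
\item Suppose that $w'=2$. We may assume that $u$ is the page of $e$. If $ab$ is the spine of $e$, add the edges $au$ and $vb$. Otherwise we may assume that $u=a$, so that $b$ is an endpoint of the spine, and we add the edge $vb$.
\end{itemize}
The length of $P'$ is between $2$ and $q_0$, and its internal vertices are not on $C$. Replacing the edge $ab$ of $C$ by $P'$ gives a cycle $C'$ with
\[|C|<|C'|<|C|+q_0\leq |C|+q<t.\]
Equip $C'$ with the links of $C$ other than $\Lambda$ and the links of $R$ other than $\Lambda'$. The old spare vertices which remain are in $S$, so they are not in $R$. The new spare vertices lie outside $S\cup V(\Lambda')\cup V(P)$. Hence $C'$ is a padded cycle. We have removed a link of weight at most $2$, and added links whose total weight is the length of $P$. So the weight of $C'$ is at least $q\geq q_0$, which contradicts the choice of $C$.
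\end{proof}

\section{Forbidden long cycles}\label{sec_long}

In this section we prove Theorem \ref{thm_long}. It is well known that a $D$-degenerate graph contains $O(D^hn^{\alpha(H)})$ copies of $H$ (see \cite{HW} for this type of argument). A graph with no $C_{2k}$ may have degeneracy which is a power of $n$, and the task is to remove the factor $D^h$. The following lemma lists the properties that allow this.

\begin{lemma}\label{lem_count}
Let $H$ be a connected graph on $h$ vertices which is not complete, and let $K\geq 1$ be a constant. Suppose that $G$ is a graph on $n$ vertices such that
\begin{enumerate}[(i)]
\item $G$ is $Kn^{1/(20h)}$-degenerate;
\item $G[N(a)]$ is $K$-degenerate for every vertex $a$;
\item $\sum_{x\in N(a)}\deg(x)\leq Kn$ for every vertex $a$;
\item for every $L\subseteq V(G)$, at most $K|L|^2$ vertices have more than $K$ neighbours in $L$.
\end{enumerate}
Then $G$ contains $O(n^{\alpha(H)})$ copies of $H$.
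\end{lemma}

\begin{proof}
Write $\alpha=\alpha(H)\geq 2$ and $D=Kn^{1/(20h)}$, so that $D^h=O(n^{0.05})$. Give $G$ an acyclic orientation with all out-degrees at most $D$. It suffices to fix an acyclic orientation of $H$ and to count the embeddings $\varphi$ of $H$ into $G$ which preserve orientations.

The sources of $H$ form an independent set, and every vertex of $H$ can be reached from a source by a directed path. So once the images of the sources are chosen, there are at most $D^h$ choices for $\varphi$. We may therefore assume that there are exactly $\alpha$ sources, $s_1,\dots,s_\alpha$. Call a vertex of $H$ \emph{shared} if it can be reached from at least two sources.

Let $L$ be the set of vertices of $G$ which can be reached from at least $n^{0.9}$ vertices by directed paths of length less than $h$. Each vertex reaches at most $hD^h$ vertices in this way, so $|L|=O(n^{0.15})$. Let $B$ consist of $L$ and the vertices with more than $K$ neighbours in $L$. By (iv) we have $|B|=O(n^{0.3})$, and hence
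\begin{equation}\label{eq_L}
\sum_{a\in L}\deg(a)\leq Kn+|B||L|=O(n).
\end{equation}

The number of embeddings which map some source into $B$ is $O(|B|n^{\alpha-1}D^h)=O(n^\alpha)$. Next, consider the embeddings which map a given shared vertex $z$ outside $L$. Say that $z$ can be reached from $s_1$ and $s_2$. There are at most $n^{\alpha-1}$ choices for the images of the sources other than $s_2$, then at most $D^h$ for $\varphi(z)$, then at most $n^{0.9}$ for $\varphi(s_2)$, and finally at most $D^h$ for the rest. The product is again $O(n^\alpha)$.

It remains to count the embeddings which map no source into $B$ and every shared vertex into $L$. We may fix the set $Z=\varphi^{-1}(L)$. Let $Q_i$ be the set of vertices outside $Z$ which can be reached from $s_i$. The sets $Q_1,\dots,Q_\alpha$ partition $V(H)\setminus Z$, and $s_i\in Q_i$. There is no edge between two of these sets, as its head would be shared. This has three consequences.
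\begin{itemize}
\item Each $Q_i$ is a clique. Otherwise, two non-adjacent vertices of $Q_i$ and one vertex from each other $Q_j$ would form an independent set of size $\alpha+1$.
\item Each $z\in Z$ is adjacent to all vertices of some $Q_i$. Otherwise, $z$ and one of its non-neighbours from each $Q_i$ would form an independent set of size $\alpha+1$.
\item Each $Q_i$ has a vertex with a neighbour in $Z$, since $H$ is connected and $\alpha\geq 2$.
\end{itemize}
Let $I$ be the set of those $i$ for which some vertex of $Z$ is adjacent to all of $Q_i$. By (ii), the number of non-empty cliques in $G[N(a)]$ is at most $2^K\deg(a)$ for every vertex $a$. We choose $\varphi$ in three steps.

First, for $i\in I$, the clique $\varphi(Q_i)$ lies in the neighbourhood of a vertex of $L$. So by \eqref{eq_L} there are $O(n)$ choices for the restriction of $\varphi$ to $Q_i$.

Second, every $z\in Z$ is adjacent to $s_i$ for some $i\in I$. Since $\varphi(s_i)\notin B$ and $\varphi(z)\in L$, there are now at most $K$ choices for $\varphi(z)$.

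Third, for $i\notin I$, the clique $\varphi(Q_i)$ contains a neighbour of a known vertex $a\in\varphi(Z)$. By (iii), the number of such cliques is at most
\[\sum_{x\in N(a)}\bigl(1+2^K\deg(x)\bigr)=O(n).\]
Altogether there are $O(n^\alpha)$ embeddings.
\end{proof}

\subsection{Even cycles}

Condition (iii) is supplied by the following result, which is also proved in \cite{BJ}.

\begin{lemma}[Gerbner, M\'esz\'aros, Methuku, Palmer \cite{GMMP}]\label{lem_GMMP}
In a properly edge-coloured graph of order $n$ with no rainbow $C_{2k}$, each vertex is an endpoint of $O(n)$ paths of length $2$.
\end{lemma}

For condition (iv) we distinguish pairs of vertices according to their number of common neighbours, as in \cite{BJ}.

\begin{lemma}\label{lem_few}
Let $k\geq 2$, let $G$ be a properly edge-coloured graph with no rainbow $C_{2k}$, and let $L\subseteq V(G)$. Then at most $10k|L|^2$ vertices have $k$ or more neighbours in $L$.
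\end{lemma}

\begin{proof}
We claim that among any $k$ distinct vertices $z_1,\dots,z_k$ there are two with fewer than $10k$ common neighbours. If not, choose $b_i\in N(z_i)\cap N(z_{i+1})$ for $i=1,\dots,k$ in turn (with $z_{k+1}=z_1$), so that $b_i$ is a new vertex and its two edges have new colours. The colouring is proper, so at most $6k$ choices are excluded at each step, and the two new colours differ from each other. This produces a rainbow $C_{2k}$, proving the claim. So every vertex to be counted is a common neighbour of a pair in $L$ which has fewer than $10k$ common neighbours.
\end{proof}

\begin{lemma}\label{lem_even}
If $k\geq 20h$, then every properly edge-coloured graph $G$ with no rainbow $C_{2k}$ satisfies conditions (i)--(iv), for some $K$ depending only on $k$.
\end{lemma}

\begin{proof}
Condition (i) follows by applying the bound $\ex^*(m,C_{2k})=O(m^{1+1/k})$ of O.~Janzer \cite{OJ} to the subgraphs of $G$. Conditions (iii) and (iv) follow from Lemmas \ref{lem_GMMP} and \ref{lem_few}.

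For (ii), suppose that $G[N(a)]$ has a subgraph of minimum degree at least $10k$. In this subgraph choose $x_1,\dots,x_{2k-1}$ one at a time, so that $ax_1\dots x_i$ is always a rainbow path, and so that the colour of $ax_{2k-1}$ does not occur on $ax_1\dots x_{2k-2}$. At most $6k$ choices are excluded at each step. The edges $ax_{2k-1}$ and $x_{2k-2}x_{2k-1}$ have different colours, so $ax_1\dots x_{2k-1}a$ is a rainbow $C_{2k}$, a contradiction.
\end{proof}

\subsection{Odd cycles}

A graph with no long odd cycle can be dense, but its edges which lie on short odd cycles behave as if a long even cycle were forbidden. The argument for (iii) below is the uncoloured form of an argument in \cite{BJ}.

\begin{lemma}\label{lem_odd}
Let $t\geq 50h$ be odd, let $G_0$ be $C_t$-free, and let $G$ be the spanning subgraph formed by the edges of $G_0$ which lie on an odd cycle of length at most $h$. Then $G$ satisfies conditions (i)--(iv), for some $K$ depending only on $t$ and $h$.
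\end{lemma}

\begin{proof}
For each edge $e$ of $G$, fix an odd cycle $O_e$ through $e$ of length at most $h$. Put $c=1/(h2^h)$.

\subparagraph{Claim.} Every subgraph $F$ of $G$ has a subgraph $F'$ with at least $c\cdot e(F)$ edges which is $C_{2k}$-free for some $k$ with $20h\leq k\leq t$.

\subparagraph{Proof of Claim.} Choose $\ell$ such that at least $e(F)/h$ edges $e$ of $F$ have $|O_e|=\ell$. Take a uniformly random set $U$ of vertices, and put such an edge $e$ into $F'$ if its endpoints are the only vertices of $O_e$ in $U$. This has probability $2^{-\ell}$, so for some $U$ the graph $F'$ has enough edges. If $F'$ had a cycle of length $t-\ell+2$, then replacing one of its edges $e$ by the path $O_e-e$ would give a $C_t$. So we can take $2k=t-\ell+2$.\medskip

Condition (i) follows from the Claim and the theorem of Bondy and Simonovits \cite{BS}. Condition (ii) holds because no neighbourhood contains a path on $t-1$ vertices.

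For (iv), put $M=2t/c$, and let $A$ be the set of vertices outside $L$ with at least $M$ neighbours in $L$. Form $F$ by taking exactly $M$ edges from each vertex of $A$ to $L$, and let $F'$ be as in the Claim. The vertices of $A$ with degree less than $t$ in $F'$ account for at most $t|A|=cM|A|/2$ edges. So at least $c|A|/2$ vertices of $A$ have $t$ or more neighbours in $F'$. Lemma \ref{lem_few}, applied to $F'$ with any proper colouring, gives $|A|\leq 20t|L|^2/c$. This implies (iv).

Finally, suppose that (iii) fails at a vertex $a$. Then at least $(K-1)n/2$ edges of $G-a$ have an endpoint in $N(a)$. By choosing $A'\subseteq N(a)$ at random, we can make at least half of them join $A'$ to its complement. If $K$ is large, the bipartite graph so obtained has a subgraph of minimum degree at least $2t$. Take a vertex $x\in A'$ of this subgraph, and let $\ell=|O_{ax}|$. In the subgraph we can greedily find a path of length $t-\ell$ from $x$ which avoids all other vertices of $O_{ax}$. This length is even, so the path ends at some $x'\in A'$. Together with the path $O_{ax}-ax$ and the edge $x'a$, it forms a cycle of length $t$, which is impossible.
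\end{proof}

\section{Deducing Theorems \ref{thm_triangle}, \ref{thm_clique} and \ref{thm_long}}

\begin{proof}[Proof of Theorem \ref{thm_triangle}]
The upper bound is immediate from Theorem \ref{thm_subgraph}, and the lower bound is part of Theorem \ref{thm_old}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_clique}]
We treat the two ranges of $t$ separately.

\subparagraph{Case 1: $t\geq 2r-1$.} Let $G$ be $C_t$-free. Each $G[N(v)]$ is $t$-degenerate, so it has $O(e(G[N(v)]))$ copies of $K_{r-1}$. Summing over $v$, the number of copies of $K_r$ in $G$ is at most a constant times the number of triangles. This is $O(g_2(n,t))$ by Theorem \ref{thm_subgraph}.

The lower bound uses the construction of Bollob\'as and Gy\H{o}ri \cite{BG}. Take an extremal graph for $g_2(n,t)$, restrict it to a random set of $\lfloor n/(r-1)\rfloor$ vertices, and pass to a bipartite subgraph. This gives a bipartite graph $F$ of girth greater than $t$ with $\Omega(g_2(n,t))$ edges. Replace each vertex on one side of $F$ by a copy of $K_{r-1}$, joined completely to the neighbours of that vertex. The new graph has at most $n$ vertices and $e(F)$ copies of $K_r$. A cycle of length $t$ in it uses edges arising from at most $t$ edges of $F$, so it lies in the part arising from a subtree of $F$. Every block of that part is a $K_{r-1}$ joined to an independent set, and so has no cycle longer than $2r-2<t$.

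\subparagraph{Case 2: $t\leq 2r-2$.} For the lower bound, take an extremal hypergraph for $g_r(n,t)$ and replace each hyperedge by a clique. Any $t$ hyperedges have an acyclic incidence graph, so every cycle in the union of their cliques lies in one clique. Since $r<t$, the resulting graph is $C_t$-free.

For the upper bound, let $G$ be a $C_t$-free graph with $N$ copies of $K_r$. Each edge of $G$ lies in $O(1)$ of them. Otherwise, the sunflower lemma of Erd\H{o}s and Rado \cite{ER} gives $r$ copies whose pairwise intersections all equal one set $\{u_1,\dots,u_s\}$, with $2\leq s\leq r-1$. Using a different copy for each $i$, we can insert up to $r-s$ vertices between $u_i$ and $u_{i+1}$ (indices mod $s$). This gives cycles of all lengths from $s+1$ to $s(r-s+1)$. As $s(r-s+1)\geq 2r-2$, one of these lengths is $t$.

We can therefore choose $\Omega(N)$ pairwise edge-disjoint copies of $K_r$. Their vertex sets form a hypergraph with no Berge cycle of length $2$. Suppose that its shortest Berge cycle has length $j$, where $3\leq j\leq t$. Consecutive hyperedges of this cycle meet in a single vertex, and by minimality the other pairs of its hyperedges are disjoint. So $G$ has cycles of all lengths from $j$ to $(r-1)j$, and again one of these lengths is $t$. Hence there is no such Berge cycle, and $N=O(g_r(n,t))$.
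\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_long}]
For the lower bounds, join a clique on $h-\alpha(H)$ vertices to an independent set containing all the remaining vertices. This graph has $\Omega(n^{\alpha(H)})$ copies of $H$ and no cycle longer than $2h$.

The upper bounds in (a) follow from Lemmas \ref{lem_count} and \ref{lem_even}. In (b), every copy of $H$ in a $C_t$-free graph $G_0$ lies in the subgraph $G$ of Lemma \ref{lem_odd}, so Lemma \ref{lem_count} applies again.
\end{proof}

\end{document}
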